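\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\oeps}{\Omega^\eps}
\newcommand{\into}{\int_\Omega}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dive}{div}

\title{Existence and homogenization\\ for a mildly singular elliptic equation:\\
a short proof by equi-integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Giachetti, Mart\'inez-Aparicio and
Murat on the problem
\[
-\dive A(x)Du=F(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
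\]
where $0\le F(x,s)\le h(x)(s^{-\gamma}+1)$ with $0<\gamma\le1$. We obtain
existence, stability, homogenization in domains with many small holes, and the
corrector, all under the original assumptions. One test function shows that the
products $F(x,u)\varphi$ are equi-integrable, uniformly with respect to the
domain, to the solution $u$, and to test functions $\varphi$ of bounded energy.
Every passage to the limit in the singular term then reduces to Vitali's theorem.

\medskip\noindent
\emph{Keywords:} singular semilinear equations, equi-integrability, perforated
domains, strange term. \quad \emph{MSC:} 35B27, 35J25, 35J75.
\end{abstract}

\section{Introduction}

This paper concerns the nonnegative solutions of
\begin{equation}\label{pb}
\begin{cases}
-\dive A(x)Du=F(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $A$ is a bounded coercive matrix and where $F(x,s)\ge0$ may blow up like
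$s^{-\gamma}$, $0<\gamma\le1$, as $s$ tends to $0$. The matrix need not be
symmetric, and $F$ need not be monotone in $s$.

In \cite{GMM}, D.~Giachetti, P.J.~Mart\'inez-Aparicio and F.~Murat proved that
\eqref{pb} has a solution in $H^1_0(\Omega)$ and that solutions are stable under
perturbations of $F$. They then replaced $\Omega$ by perforated domains $\oeps$
of the type studied by D.~Cioranescu and F.~Murat \cite{CM}, and showed that a
subsequence of the solutions converges to a solution of
\begin{equation}\label{pblim}
\begin{cases}
-\dive A(x)Du^0+\mu u^0=F(x,u^0)&\text{in }\Omega,\\
u^0=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with the same measure $\mu$ as in the linear case. Our purpose is to give a
simpler proof of these results and of the corrector result which accompanies
them.

The classical reference for \eqref{pb} with smooth data is the paper \cite{CRT}
by M.G.~Crandall, P.H.~Rabinowitz and L.~Tartar. For $F(x,s)=f(x)s^{-\gamma}$,
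L.~Boccardo and L.~Orsina \cite{BO} treated data in Lebesgue spaces by
monotonicity and the strong maximum principle. For the same nonlinearity,
L.~Boccardo and J.~Casado-D\'iaz \cite{BC}, and later T.~Hara \cite{H}, studied
oscillating matrices in a fixed domain. A recent account of the field is given
by F.~Oliva and F.~Petitta in \cite{OP}.

In \cite{GMM} the singular integral is split over the sets $\{u\le\delta\}$ and
$\{u>\delta\}$, and the first part is estimated by means of a cut-off function
of $u$. One passes to the limit for fixed $\delta$ outside a countable set, lets
$\delta$ tend to zero, and proves separately that the set where the limit
vanishes does not contribute. This is done once for stability, and again for
homogenization, where the cut-off interacts with the oscillating test functions.
Such cut-offs are also used in later work, see for instance
\cite{GMM2,BOP}, and the method is extended to strong singularities in
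perforated domains in \cite{GMM3}.

\medskip
We replace all of this by one inequality. If $u$ is a solution, $\varphi$ a test
function and $E$ a measurable set, then
\begin{equation}\label{intro}
\int_E F(x,u)|\varphi|\le C\,\|D\varphi\|_{L^2}
\Big(\int_E F(x,u)\,u\Big)^{1/2},
\end{equation}
where $C$ depends only on the ellipticity constants. To prove it one tests the
equation with $(|\varphi|-ku)^+$, see Proposition~\ref{key}. Since $\gamma\le1$,
the integrand on the right is at most $h(1+2u)$ and contains no singularity.
Hence $F(x,u)\varphi$ is equi-integrable, and Vitali's theorem applies to the
whole singular term. As the domain and the test function are allowed to vary,
the same statement gives existence, strong stability, homogenization and the
corrector.

The ingredients have antecedents. Inequality \eqref{intro} is what one gets by
combining Picone's inequality with the Cauchy--Schwarz inequality on $E$. On the
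whole domain, that combination is used in \cite[Section~3]{H} to obtain $H^{-1}$
bounds, and \cite[Theorem~5.3]{H} gives the strong $H^{-1}$ convergence of the
singular term for a pure power in a fixed domain. Our test function is related
to the perturbations $(u+t\varphi)^+$ used in the variational approach to
singular problems \cite{LS,SWL}. The energy estimate, the approximation of $F$
by truncation and the equi-integrability of $F(x,u)u$ are in \cite{GMM}, where
the last of these serves only after the limit equation has been found. The
treatment of the linear part (Proposition~\ref{linear}) rearranges computations
of \cite{CM} and \cite[Section~9]{GMM}. What we add is the observation that
\eqref{intro} transfers equi-integrability from $F(x,u)u$ to all the products
$F(x,u)\varphi$, so that no splitting is needed. All these ingredients are
proved below; in particular we do not assume the linear homogenization theorem.
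The uniqueness and boundedness results of \cite{GMM} involve no passage to the
limit of this kind, and we neither use nor reprove them.

\medskip
Sections~\ref{secass} and \ref{secdef} contain the assumptions and the notion of
solution. The results are stated in Sections~\ref{secex} and \ref{sechom}. The
estimates are established in Section~\ref{secest}. They are applied to stability
and existence in Section~\ref{secpf1}, and to homogenization and the corrector
in Section~\ref{secpf2}.

\section{Assumptions}\label{secass}

Throughout, $\Omega$ is an arbitrary bounded open subset of $\mathbb R^N$,
$N\ge1$. The matrix $A$ is measurable and, for some $\alpha,\beta>0$,
\begin{equation}\label{A}
A(x)\xi\cdot\xi\ge\alpha|\xi|^2,\quad |A(x)\xi|\le\beta|\xi|
\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\mathbb R^N.
\end{equation}
The function $F:\Omega\times[0,+\infty[\,\to[0,+\infty]$ satisfies
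\begin{equation}\label{F}
\begin{cases}
F(\cdot,s)\text{ is measurable for every }s\ge0,\\
F(x,\cdot)\text{ is continuous from $[0,+\infty[$ into $[0,+\infty]$
for a.e. }x\in\Omega,\\
F(x,s)\le h(x)(s^{-\gamma}+1)\text{ for a.e. }x\in\Omega\text{ and all }s>0,
\end{cases}
\end{equation}
where $0<\gamma\le1$ and $0\le h\in L^r(\Omega)$, with
\[
r=\tfrac{2N}{N+2}\ \text{ if }N\ge3,\qquad 1<r<+\infty\ \text{ if }N=2,\qquad
r=1\ \text{ if }N=1.
\]

\noindent\textbf{Notation.}
We write $s^\pm=\max\{\pm s,0\}$ and
\[
\|v\|=\|Dv\|_{L^2(\Omega)^N},\qquad a(u,v)=\into A(x)Du\cdot Dv .
\]
Brackets denote the duality between $H^{-1}(\Omega)$ and $H^1_0(\Omega)$, and
$\mathcal D(\Omega)=C_c^\infty(\Omega)$. By Sobolev's inequality there is a
constant $S$ such that $\|v\|_{L^{r'}(\Omega)}\le S\|v\|$ on $H^1_0(\Omega)$,
where $r'$ is the conjugate exponent of $r$.

If $\omega\subset\Omega$ is open, the functions of $H^1_0(\omega)$ are always
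extended by zero, so that $H^1_0(\omega)$ is a closed subspace of
$H^1_0(\Omega)$. We use the usual convention $+\infty\cdot0=0$. Thus
$F(x,u)\varphi$ vanishes wherever $\varphi$ does, and, since
$s^{1-\gamma}\le1+s$,
\begin{equation}\label{mild}
F(x,s)\,s\le h(x)(1+2s)\qquad\text{for a.e. }x\in\Omega\text{ and all }s\ge0.
\end{equation}

\section{Definition of a solution}\label{secdef}

We use Definition~3.1 of \cite{GMM}, written for an open set
$\omega\subset\Omega$ in order to cover $\Omega$ and $\oeps$ at once.

\begin{definition}\label{sol}
A function $u$ is a \emph{solution in $\omega$} (for the nonlinearity $F$) if
$u\in H^1_0(\omega)$, $u\ge0$ a.e., and
\begin{equation}\label{weak}
F(x,u)\varphi\in L^1(\Omega),\qquad a(u,\varphi)=\into F(x,u)\varphi
\end{equation}
for every nonnegative $\varphi\in H^1_0(\omega)$.
\end{definition}

\begin{remark}
Writing $\varphi=\varphi^+-\varphi^-$, one sees that \eqref{weak} then holds for
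every $\varphi\in H^1_0(\omega)$.
\end{remark}

\section{Statements of the existence and stability results}\label{secex}

The following are Theorems~4.1 and 4.2 of \cite{GMM}.

\begin{theorem}[Existence]\label{existence}
Under assumptions \eqref{A} and \eqref{F}, problem \eqref{pb} has a solution in
$\Omega$ in the sense of Definition~\ref{sol}.
\end{theorem}

\begin{theorem}[Stability]\label{stability}
Let $A$ satisfy \eqref{A}, and let $F_n$ and $F$ satisfy \eqref{F} with $\gamma$
and $h$ independent of $n$. Suppose that, for a.e. $x\in\Omega$,
\begin{equation}\label{Fn}
F_n(x,s_n)\to F(x,s)\quad\text{whenever }s_n\to s\text{ in }[0,+\infty[.
\end{equation}
If $u_n$ is a solution in $\Omega$ for $F_n$, then a subsequence of $u_n$
converges strongly in $H^1_0(\Omega)$ to a solution in $\Omega$ for $F$.
\end{theorem}

\section{Statements of the homogenization and corrector results}\label{sechom}

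\subsection{The perforated domains}

Let $N\ge2$ and let $\eps$ run through a sequence tending to zero. The open set
$\oeps$ is the complement in $\Omega$ of finitely many closed sets, the holes.
As in \cite{GMM}, we assume that there are $w^\eps\in H^1(\Omega)$ and
$\mu^\eps,\lambda^\eps,\mu\in H^{-1}(\Omega)$ such that
\begin{gather}
0\le w^\eps\le1,\qquad w^\eps\wto1\ \text{ weakly in $H^1(\Omega)$ and a.e. in }
\Omega,\label{w1}\\
w^\eps\psi\in H^1_0(\oeps)\qquad\forall\psi\in H^1_0(\Omega)\cap
L^\infty(\Omega),\label{w2}\\
\begin{cases}
-\dive{}^t\!A(x)Dw^\eps=\mu^\eps-\lambda^\eps\ \text{ in }\mathcal D'(\Omega),\\
\mu^\eps\ge0,\qquad\mu^\eps\to\mu\ \text{ strongly in }H^{-1}(\Omega),\\
\langle\lambda^\eps,z\rangle=0\qquad\forall z\in H^1_0(\oeps).
\end{cases}\label{w3}
\end{gather}
Condition \eqref{w2} includes the vanishing of $w^\eps\psi$ on the holes, as is
intended in \cite{GMM} and made explicit in \cite[Section~2.3]{GMM3}.

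Two consequences are immediate. From \eqref{w3},
\begin{equation}\label{weq}
a(z,w^\eps)=\langle\mu^\eps,z\rangle\qquad\forall z\in H^1_0(\oeps).
\end{equation}
From \eqref{w1}, dominated convergence and the product rule, for every
$\psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{wpsi}
w^\eps D\psi\to D\psi\ \text{ strongly in }L^2(\Omega)^N,\qquad
w^\eps\psi\wto\psi\ \text{ weakly in }H^1_0(\Omega).
\end{equation}

The meaning of \eqref{pblim} rests on the following standard facts (see e.g.
\cite[Section~1]{DM}). Being a nonnegative element of $H^{-1}(\Omega)$, $\mu$ is
a Radon measure which does not charge sets of zero capacity. If the functions of
$H^1_0(\Omega)$ are identified with their quasi-continuous representatives, then
bounds which hold a.e. also hold $\mu$-a.e., and
\begin{equation}\label{mu}
z\in L^1(\Omega;d\mu),\qquad\langle\mu,z\rangle=\into z\,d\mu
\qquad\forall z\in H^1_0(\Omega).
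\end{equation}

\subsection{The results for the singular problem}

The following are Theorems~5.2 and 5.5 of \cite{GMM}.

\begin{theorem}[Homogenization]\label{homogenization}
Assume \eqref{A}, \eqref{F} and \eqref{w1}--\eqref{w3}, and let $u^\eps$ be any
solution in $\oeps$. Then $u^\eps$ is bounded in $H^1_0(\Omega)$. The limit
$u^0$ of any weakly convergent subsequence is nonnegative, belongs to
$H^1_0(\Omega)\cap L^2(\Omega;d\mu)$, and satisfies
\begin{equation}\label{limit}
F(x,u^0)z\in L^1(\Omega),\qquad a(u^0,z)+\into u^0z\,d\mu=\into F(x,u^0)z
\end{equation}
for every nonnegative $z\in H^1_0(\Omega)\cap L^2(\Omega;d\mu)$.
\end{theorem}

\begin{theorem}[Corrector]\label{corrector}
In the setting of Theorem~\ref{homogenization}, suppose that $A$ is symmetric
and that $u^0\in L^\infty(\Omega)$. Then, along the same subsequence,
\[
u^\eps-w^\eps u^0\to0\quad\text{strongly in }H^1_0(\Omega).
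\]
\end{theorem}

\section{A priori estimates}\label{secest}

In this section we assume \eqref{A} and \eqref{F}. We denote by $\omega$ any
open subset and by $E$ any measurable subset of $\Omega$.

\begin{proposition}[Energy estimate]\label{energy}
There is a constant $R$, depending only on $\alpha$, $S$ and $h$, such that
every solution $u$ in $\omega$ satisfies
\begin{equation}\label{en}
\|u\|\le R,\qquad\int_EF(x,u)\,u\le\|h\|_{L^1(E)}+2SR\,\|h\|_{L^r(E)}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{mild} and the inequalities of H\"older and Sobolev,
\[
\int_EF(x,u)\,u\le\|h\|_{L^1(E)}+2S\|h\|_{L^r(E)}\|u\|.
\]
For $E=\Omega$ the left-hand side equals $a(u,u)\ge\alpha\|u\|^2$. This bounds
$\|u\|$, and \eqref{en} follows.
\end{proof}

\begin{proposition}[Estimate of the singular term]\label{key}
Every solution $u$ in $\omega$ satisfies
\begin{equation}\label{keyest}
\int_EF(x,u)|\varphi|\le\frac{\beta}{\sqrt\alpha}\,\|\varphi\|
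\Big(\int_EF(x,u)\,u\Big)^{1/2}\qquad\forall\varphi\in H^1_0(\omega).
\end{equation}
\end{proposition}

\begin{proof}
Let $k>0$ and take $v=(|\varphi|-ku)^+\in H^1_0(\omega)$ in \eqref{weak}. By
\eqref{A} and Young's inequality,
\[
\into F(x,u)\,v=a(u,v)
\le\int_{\{v>0\}}\big(\beta|Du||D\varphi|-k\alpha|Du|^2\big)
\le\frac{\beta^2}{4\alpha k}\|\varphi\|^2 .
\]
Since $|\varphi|\le ku+v$ and $F\ge0$, we get
\[
\int_EF(x,u)|\varphi|\le k\int_EF(x,u)\,u+\frac{\beta^2}{4\alpha k}\|\varphi\|^2 .
\]
Taking the infimum over $k$ gives \eqref{keyest}.
\end{proof}

\begin{proposition}[Passage to the limit in the singular term]\label{vitali}
Let $F_n$ satisfy \eqref{F} with $\gamma$ and $h$ independent of $n$, and let
$u_n$ be a solution for $F_n$ in an open set $\omega_n\subset\Omega$. Let
$\varphi_n\in H^1_0(\omega_n)$ be bounded in $H^1_0(\Omega)$. If
$F_n(x,u_n)\varphi_n$ converges a.e. to a function
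$g:\Omega\to[-\infty,+\infty]$, then
\[
g\in L^1(\Omega)\qquad\text{and}\qquad a(u_n,\varphi_n)\to\into g .
\]
\end{proposition}

\begin{proof}
Set $g_n=F_n(x,u_n)\varphi_n$. By \eqref{en} and \eqref{keyest},
\[
\int_E|g_n|\le C\big(\|h\|_{L^1(E)}+\|h\|_{L^r(E)}\big)^{1/2},
\]
with $C$ independent of $n$ and $E$. So $g_n$ is bounded in $L^1(\Omega)$ and
equi-integrable. Fatou's lemma gives $g\in L^1(\Omega)$, and Vitali's theorem
gives $a(u_n,\varphi_n)=\into g_n\to\into g$.
\end{proof}

\section{Proofs of the stability and existence results}\label{secpf1}

\begin{proof}[\bf Proof of the stability Theorem~\ref{stability}]
By \eqref{en} and Rellich's theorem, a subsequence of $u_n$ converges weakly in
$H^1_0(\Omega)$ and a.e. to some $u\ge0$. Let $\varphi\in H^1_0(\Omega)$,
$\varphi\ge0$. By \eqref{Fn}, $F_n(x,u_n)\varphi\to F(x,u)\varphi$ a.e. (both
sides vanish where $\varphi=0$). Proposition~\ref{vitali} with
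$\varphi_n=\varphi$ yields \eqref{weak}, so $u$ is a solution.

In particular $F(x,u)$ is locally integrable, hence finite a.e., so that
$F_n(x,u_n)(u_n-u)\to0$ a.e. Proposition~\ref{vitali} with $\varphi_n=u_n-u$
and the weak convergence of $u_n$ now give
\[
\alpha\|u_n-u\|^2\le a(u_n,u_n-u)-a(u,u_n-u)\to0.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of the existence Theorem~\ref{existence}]
The functions $F_n=\min\{F,n\}$ satisfy \eqref{F} and \eqref{Fn}. Fix $n$, and
map $v\in L^2(\Omega)$ to the solution $y\in H^1_0(\Omega)$ of
$-\dive A(x)Dy=F_n(x,v^+)$ given by the Lax--Milgram lemma. Since $F_n$ is a
bounded Carath\'eodory function, this map is continuous on $L^2(\Omega)$, and
its range is bounded in $H^1_0(\Omega)$, hence relatively compact in
$L^2(\Omega)$. By Schauder's theorem it has a fixed point $u_n$. Testing with
$u_n^-$ shows that $u_n\ge0$. Thus $u_n$ is a solution for $F_n$, and
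Theorem~\ref{stability} applies.
\end{proof}

\section{Proofs of the homogenization and corrector results}\label{secpf2}

We first compute the limit of the linear part, in which $F$ plays no role. For
$v\in H^1_0(\Omega)$ and $\psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$ we set
\[
a_\mu(v,\psi)=a(v,\psi)+\into v\psi\,d\mu,
\]
which is finite by \eqref{mu}.

\begin{proposition}\label{linear}
Assume \eqref{A} and \eqref{w1}--\eqref{w3}. If $v^\eps\in H^1_0(\oeps)$ and
$v^\eps\wto v$ weakly in $H^1_0(\Omega)$, then
\begin{equation}\label{lin}
a(v^\eps,w^\eps\psi)\to a_\mu(v,\psi)\qquad
\forall\psi\in H^1_0(\Omega)\cap L^\infty(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{First step.} Suppose in addition either that $\psi\in\mathcal D(\Omega)$
or that $v^\eps$ is bounded in $L^\infty(\Omega)$. In both cases
$\psi v^\eps\in H^1_0(\oeps)$, and $v^\eps D\psi\to vD\psi$ strongly in
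$L^2(\Omega)^N$ by Rellich's theorem (together with dominated convergence in the
second case). Hence $\psi v^\eps\wto\psi v$ weakly in $H^1_0(\Omega)$. The
product rule and \eqref{weq} with $z=\psi v^\eps$ give
\[
a(v^\eps,w^\eps\psi)=\into ADv^\eps\cdot(w^\eps D\psi)
+\langle\mu^\eps,\psi v^\eps\rangle-\into A(v^\eps D\psi)\cdot Dw^\eps .
\]
Each term pairs a strongly convergent sequence with a weakly convergent one, and
$Dw^\eps\wto0$. The limit is $a(v,\psi)+\langle\mu,\psi v\rangle$, which is
$a_\mu(v,\psi)$ by \eqref{mu}.

\smallskip
\textbf{Second step.} In general, write $\psi=\phi_j+\eta_j$ with
$\phi_j\in\mathcal D(\Omega)$, $\|\eta_j\|\to0$ and $|\eta_j|\le M$ for some
constant $M$. By \eqref{mu}, $\into|\eta_j|\,d\mu=\langle\mu,|\eta_j|\rangle\to0$,
and we may assume that $\eta_j\to0$ $\mu$-a.e. Since $\eta_j^2\le M|\eta_j|$ and
$|v\eta_j|\le M|v|\in L^1(\Omega;d\mu)$, both $a_\mu(\eta_j,\eta_j)$ and
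$a_\mu(v,\eta_j)$ tend to $0$.

For fixed $j$, the first step applies to the uniformly bounded sequence
$w^\eps\eta_j$, by \eqref{w2} and \eqref{wpsi}. It gives
\[
\alpha\|w^\eps\eta_j\|^2\le a(w^\eps\eta_j,w^\eps\eta_j)\to a_\mu(\eta_j,\eta_j)
\quad\text{as }\eps\to0 .
\]
The first step also gives \eqref{lin} for $v^\eps$ and $\phi_j$. Therefore
\[
\limsup_{\eps\to0}\big|a(v^\eps,w^\eps\psi)-a_\mu(v,\psi)\big|
\le\frac{\beta}{\sqrt\alpha}\Big(\sup_\eps\|v^\eps\|\Big)\,
a_\mu(\eta_j,\eta_j)^{1/2}+|a_\mu(v,\eta_j)|,
\]
and the right-hand side tends to $0$ as $j\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of the homogenization Theorem~\ref{homogenization}]
The sequence $u^\eps$ is bounded by \eqref{en}. Let $u^\eps\wto u^0$ along a
subsequence. Extracting again, we may assume that $u^\eps\to u^0\ge0$ a.e., so
that $F(x,u^\eps)\to F(x,u^0)$ a.e. in $\Omega$, with values in $[0,+\infty]$.

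Let $\psi\in H^1_0(\Omega)\cap L^\infty(\Omega)$, $\psi\ge0$. The functions
$w^\eps\psi\in H^1_0(\oeps)$ are bounded in $H^1_0(\Omega)$ by \eqref{wpsi}.
Moreover $F(x,u^\eps)w^\eps\psi\to F(x,u^0)\psi$ a.e.: both sides vanish where
$\psi=0$, and elsewhere $w^\eps\psi\to\psi>0$. Propositions~\ref{linear} and
\ref{vitali} thus both compute the limit of $a(u^\eps,w^\eps\psi)$, and so
\begin{equation}\label{bounded}
a(u^0,\psi)+\into u^0\psi\,d\mu=\into F(x,u^0)\psi .
\end{equation}

Now let $z\in H^1_0(\Omega)$, $z\ge0$, take $\psi=\min\{z,k\}$ in
\eqref{bounded}, and let $k\to\infty$. Strong convergence in $H^1_0(\Omega)$ for
the first term and monotone convergence for the other two give
\[
a(u^0,z)+\into u^0z\,d\mu=\into F(x,u^0)z\qquad\text{in }[0,+\infty].
\]
For $z=u^0$ the right-hand side is finite by \eqref{mild}, so
$u^0\in L^2(\Omega;d\mu)$. The left-hand side is then finite whenever
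$z\in L^2(\Omega;d\mu)$, and this proves \eqref{limit}.
\end{proof}

\begin{proof}[\bf Proof of the corrector Theorem~\ref{corrector}]
It suffices to show that every subsequence has a further subsequence along which
the conclusion holds, so we may assume that $u^\eps\to u^0$ a.e. By \eqref{w1},
\eqref{w2} and \eqref{wpsi}, the function $\rho^\eps=u^\eps-w^\eps u^0$ belongs
to $H^1_0(\oeps)$ and tends to $0$ weakly in $H^1_0(\Omega)$ and a.e. Since $A$
is symmetric,
\[
\alpha\|\rho^\eps\|^2\le a(u^\eps,\rho^\eps)-a(\rho^\eps,w^\eps u^0).
\]
By \eqref{limit}, $F(x,u^0)$ is finite a.e., so $F(x,u^\eps)\rho^\eps\to0$ a.e.
The first term on the right therefore tends to $0$ by Proposition~\ref{vitali}.
The second one tends to $a_\mu(0,u^0)=0$ by Proposition~\ref{linear}.
\end{proof}

\end{document}
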